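# Replica symmetry breaking in the coupling space of the spherical perceptron: the exact mass exponent and the largest cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of $p=\gamma N$ Gaussian patterns cuts the coupling space of the spherical perceptron into cells, one for each realizable output sequence. We prove that the quenched mass exponent $\tau(q)$ of this partition exists for every load $\gamma$ and every real $q>0$. It is given by a variational formula of Parisi type with one breaking parameter pinned at $q$. The formula covers the phase of broken replica symmetry and, at $q=\infty$, gives the size of the largest cell. We also prove that at large load the replica symmetric prediction fails well inside its region of local stability.

## I. Introduction

The storage and learning properties of the perceptron are determined by the way its inputs divide the space of couplings. Cover counted the cells of this partition [1], and Gardner calculated the volume of a typical one [2]. Derrida, Griffiths and Prügel-Bennett proposed to study the whole distribution of cell sizes [3], and Monasson and O'Kane showed how such distributions can be treated with replicas [4].

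Weigt and Engel [5] obtained the mass exponent $\tau(q)$ and the multifractal spectrum $f(\alpha)$ within the replica symmetric (RS) ansatz. They found that this ansatz becomes locally unstable at a point $q_+>1$. The cells beyond that point, including the largest one, were left undetermined.

Rigorous results are available for a prescribed output sequence. Gardner's formula was proved by Shcherbina and Tirozzi [6], and outputs generated by a teacher were treated by Barbier et al. [7]. The Parisi formula predicted by Györgyi and Reimann [8] was recently proved for every bounded continuous single-pattern potential [9]. Related results, including independent random potentials, are surveyed in [10]. These theorems do not give $\tau(q)$. The outputs that dominate $\tau(q)$ adapt to the patterns, and a real power of a volume is not an ordinary partition function.

Here we determine $\tau(q)$ for all $q>0$, with no ansatz. The main interest lies in $q>1$, where we know of no published solution beyond replica symmetry. We first express the volumes of all cells simultaneously through a maximization problem. We then solve the resulting model, in which outputs and couplings have different temperatures.

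The functional in the first step is of Thouless–Anderson–Palmer (TAP) type and goes back to Mézard [11]. Following a TAP functional along a Gaussian diffusion is an idea used in sampling, for example in [12]. The second step represents the two temperatures by a Ruelle cascade, as in [13]. Its upper bound adapts Mourrat's contact-point method [14] and the monotonicity argument of [9]. Its lower bound is a cavity argument in the spirit of [15]. Unlike [9], it keeps the dimension fixed and exchanges patterns for random linear constraints.

Section II introduces the formalism and states the result. Section III treats single cells and Section IV the sum over outputs. Section V completes the proof and compares the result with the RS theory. Section VI is a summary.

## II. General formalism

Let $\xi^1,\dots,\xi^p$, with $p=\lfloor\gamma N\rfloor$, be independent standard Gaussian vectors in $\mathbb R^N$. Let $G$ be the matrix with rows $\xi^\mu/\sqrt N$. For $\sigma\in\{\pm1\}^p$, let $P(\sigma)=2^{-N\alpha(\sigma)}$ be the fraction of the sphere on which $\operatorname{sgn}(GJ)=\sigma$. Since cells are cones, this is also the standard Gaussian measure of the cell. The mass exponent is

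$$
\tau(q)=-\lim_{N\to\infty}\frac1{N\log2}\log\sum_\sigma P(\sigma)^q .
$$

We write $\|P\|_q=(\sum_\sigma P(\sigma)^q)^{1/q}$ and $\|P\|_\infty=\max_\sigma P(\sigma)$. Note that $\|P\|_q\ge2^{-p}$.

Throughout, $z$ is a standard Gaussian variable and $\Phi$ is its distribution function. Constants $C$ do not depend on $N$ or $\sigma$. We use freely that $\|G\|\le C$ with probability tending to one.

Define

$$
U(h)=\inf_\omega\Big[\log\Phi(\omega)+\tfrac12(\omega-h)^2\Big].\tag{1}
$$

This function is nonpositive, and it is finite exactly for $h>0$. For any potential $u$ put

$$
u_\chi(y)=\sup_h\Big[u(h)-\frac{(h-y)^2}{2\chi}\Big].
$$

Fix $s>0$. A *trial* consists of a number $\chi>0$ and two finite sequences

$$
0\le r_0\le\dots\le r_K=s,\qquad 0<x_1<\dots<x_K,
$$

with $x_k=q$ for some $k$. Let $x(r)=0$ on $[0,r_0)$ and $x(r)=x_l$ on $[r_{l-1},r_l)$. Starting from $X_K=u_\chi$, set

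$$
\begin{aligned}
X_{l-1}(y)&=\frac1{x_l}\log\mathbb E\exp\big[x_lX_l\big(y+\sqrt{r_l-r_{l-1}}\,z\big)\big],\qquad l\ne k,\\
X_{k-1}(y)&=\frac1q\log\sum_{\sigma=\pm1}\mathbb E\exp\big[qX_k\big(\sigma y+\sqrt{r_k-r_{k-1}}\,z\big)\big].
\end{aligned}\tag{2}
$$

Thus the output is summed at the level where the Parisi function equals $q$. Finally let

$$
\mathcal P_q(u,s)=\inf_{\text{trials}}\Big\{\gamma\,\mathbb EX_0(\sqrt{r_0}\,z)+\frac12\int_0^s\frac{dr}{\chi+\int_r^sx(r')\,dr'}\Big\}.\tag{3}
$$

For $q=\infty$ there is no distinguished level, and the recursion starts from $X_K(y)=u_\chi(|y|)$.

**Theorem.** *For every $\gamma>0$ and $0<q\le\infty$, in probability and in $L^1$,*

$$
\frac1N\log\|P\|_q\ \longrightarrow\ \phi_q=\sup_{s>0}\Big\{\mathcal P_q(U,s)-\tfrac12\log(1+s)\Big\}.\tag{4}
$$

*Hence $\tau(q)=-q\phi_q/\log2$ for finite $q$, and the largest cell has $\alpha_{\min}=-\phi_\infty/\log2$.*

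## III. The volume of a single cell

### A. Smoothed constraints

Fix a smooth concave function $\varphi$ with $\varphi(h)=0$ for $h\ge0$ and $\varphi(h)=h+1$ for $h\le-2$. For real $n>0$ put $\Theta_n(h)=e^{\varphi(nh)}$. These functions decrease to the unit step as $n\to\infty$. With $J$ standard Gaussian in $\mathbb R^N$, define

$$
P_n(\sigma)=\mathbb E_J\prod_\mu\Theta_n\big(\sigma_\mu(GJ)_\mu\big)\ \ge\ P(\sigma).
$$

**Lemma 1.** *Fix $0<q\le\infty$ and $\eta>0$. If $n$ is large enough, then $\|P_n\|_q\le e^{\eta N}\|P\|_q$ with probability tending to one.*

*Proof.* Fix $\delta>0$. Let $B$ be the set of $J$ for which at least $\delta N$ of the numbers $|(GJ)_\mu|$ are at most $n^{-1/2}$. Separating the case $|J|^2<Nn^{-1/2}$ shows that the expected Gaussian measure of $B$ is at most

$$
(en^{-1/2})^{N/2}+2^pn^{-\delta N/4}.
$$

If $J\notin B$ and its output differs from $\sigma$ in more than $2\delta N$ places, the product defining $P_n(\sigma)$ is at most $e^{(1-\sqrt n)\delta N}$. So for any $L$ and all large $n$, with probability tending to one,

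$$
P_n(\sigma)\le e^{-LN}+\sum_{\sigma':\ \mathrm{dist}(\sigma,\sigma')\le2\delta N}P(\sigma')\qquad\text{for all }\sigma,
$$

where dist is the Hamming distance. If $b$ is the number of terms in the sum, then

$$
\|P_n\|_q^q\le(b+1)^q\big(b\|P\|_q^q+2^pe^{-qLN}\big).
$$

The case $q=\infty$ is immediate in the same way. Now take $L$ large and $\delta$ small, so that $N^{-1}\log b$ is small. ∎

### B. A representation valid for all cells

Let $U^n$ be given by (1) with $\Phi(\omega)$ replaced by $\mathbb E\Theta_n(\omega+z)$. Then $U^n\downarrow U$ pointwise. Put

$$
M_\sigma(u,s)=\max_{|m|^2=sN}\sum_\mu u\big(\sigma_\mu(Gm)_\mu\big),\qquad
e(w,s)=\tfrac12\big[1-w(1+s)+\log w\big].
$$

**Lemma 2.** *The potential $U^n$ is Lipschitz, nondecreasing and nonpositive. For fixed $n$, in probability,*

$$
\frac1N\max_\sigma\Big|\log P_n(\sigma)-\max_{0<w\le1,\ s\ge0}\big\{M_\sigma(U^{n\sqrt w},s)+Ne(w,s)\big\}\Big|\to0.\tag{5}
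$$

*Proof.* We show that an integral of the exponentiated TAP functional nearly solves the heat equation.

*Step 1: one pattern.* For $0<v\le1$ let

$$
\ell_v(\omega)=\log\mathbb E\Theta_n(\omega+\sqrt v\,z),\qquad
\theta_v(h)=\min_\omega\Big[\ell_v(\omega)+\frac{(\omega-h)^2}{2v}\Big],
$$

and let $\theta_0=\log\Theta_n$. All derivatives of $\ell$ are bounded, being polynomials in tilted averages of derivatives of $\log\Theta_n$.

Put $\kappa=\sup|(\log\Theta_n)''|$. Prékopa's theorem and the Cramér–Rao inequality give $-\kappa/(1+\kappa v)\le\ell_v''\le0$. Hence the minimizer is the unique solution of $h=\omega+v\ell_v'(\omega)$, and it depends smoothly on $(v,h)$. Using $\partial_v\ell=\frac12(\ell''+\ell'^2)$ we obtain

$$
0\le\theta_v'\le n,\qquad D:=-\theta_v''\in[0,\kappa],\qquad
\partial_v\theta_v=-\frac{D}{2(1+vD)},\qquad|\partial_v^2\theta_v|\le C.\tag{6}
$$

In particular $\theta_v\le0$. The claims about $U^n=\theta_1$ follow.

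*Step 2: the functional.* For $t,w\in(0,1]$ and $y\in\mathbb R^N$ define

$$
W(t,y,w)=\max_m\Big\{\sum_\mu\theta_{tw}\big(\sigma_\mu(Gm)_\mu\big)-\frac{|m-y|^2}{2t}\Big\}+\frac N2(1-w+\log w).
$$

The problem is strictly concave, so $W$ is smooth. Let $D=\operatorname{diag}(D_\mu)$ contain the values of $-\theta_{tw}''$ at the maximizer, and put

$$
\rho=\frac1N\operatorname{tr}(1+tG^TDG)^{-1},\qquad
\Gamma(a)=\frac1N\sum_\mu\frac{taD_\mu}{1+taD_\mu}.
$$

Differentiating, with $\nabla$ and $\Delta$ acting on $y$, gives

$$
\partial_tW-\tfrac12|\nabla W|^2=-\frac N{2t}\Gamma(w),\qquad
\Delta W=-\frac Nt(1-\rho),\qquad
\partial_wW=\frac N{2w}\big(1-w-\Gamma(w)\big).\tag{7}
$$

*Step 3: a uniform random matrix estimate.* For any diagonal $D$ with entries in $[0,\kappa]$, let $\bar\rho\in(0,1]$ solve $1-\bar\rho=\Gamma(\bar\rho)$. Set $\varepsilon_N(t)=\sup_D|\rho-\bar\rho|/2t$.

Fix $t$. The Marchenko–Pastur theorem [16] gives $\mathbb E\rho-\bar\rho\to0$ along any deterministic sequence of such $D$. As a function of $G$, the quantity $\rho$ is $CN^{-1/2}$-Lipschitz in Frobenius norm. Gaussian concentration therefore gives

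$$
\Pr(|\rho-\mathbb E\rho|>\delta)\le2e^{-c\delta^2N^2}.
$$

On the event $\|G\|\le C$, both $\rho$ and $\bar\rho$ are Lipschitz in $D$ for the maximum norm. A net of $e^{O(N)}$ matrices then shows that $\varepsilon_N(t)\to0$ in probability.

On the same event $1-\rho$ and $1-\bar\rho$ lie in $[0,Ct]$, so $\varepsilon_N(t)\le C$. Thus $\int_0^1\varepsilon_N(t)\,dt\to0$ in probability. This quantity does not depend on $\sigma$.

*Step 4: the heat equation.* The function $\Gamma$ is nondecreasing and $Ct$-Lipschitz. Hence

$$
|\Gamma(\bar\rho)-\Gamma(w)|\le Ct\,|\bar\rho-w|\le Ct\,|1-w-\Gamma(w)|.
$$

With (7), this gives

$$
\big|\partial_tW-\tfrac12\Delta W-\tfrac12|\nabla W|^2\big|
=\frac N{2t}\big|1-\rho-\Gamma(w)\big|
\le N\varepsilon_N(t)+C|\partial_wW|.\tag{8}
$$

Put $w_0=1/(2+2\gamma\kappa)$. By (7), $\partial_wW>0$ for $w\le w_0$, and $\partial_wW\le0$ at $w=1$. On $[w_0,1]$ we have $\partial_w^2W\ge-CN$, because by (6) $W$ is a maximum of functions with this property.

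Let $\mathcal Z(t,y)=\int_{w_0}^1e^W\,dw$. Integration by parts produces boundary terms of favourable sign, so

$$
\int_{w_0}^1(\partial_wW)^2e^W\,dw\le-\int_{w_0}^1(\partial_w^2W)\,e^W\,dw\le CN\mathcal Z.
$$

By (8) and the Cauchy–Schwarz inequality,

$$
\big|(\partial_t-\tfrac12\Delta)\mathcal Z\big|\le\big(N\varepsilon_N(t)+C\sqrt N\big)\mathcal Z.
$$

At fixed $N$ these derivatives of $\mathcal Z$ are bounded. We may therefore differentiate under the expectation and obtain

$$
\Big|\frac d{dt}\log\mathbb E_J\,\mathcal Z\big(t,\sqrt{1-t}\,J\big)\Big|\le N\varepsilon_N(t)+C\sqrt N.
$$

As $t\to0$ the expectation tends to

$$
P_n(\sigma)\int_{w_0}^1e^{N(1-w+\log w)/2}\,dw=P_n(\sigma)\,e^{O(\log N)}.
$$

At $t=1$ its logarithm is $\max_{0<w\le1}W(1,0,w)+O(\log N)$, since $W$ is $CN$-Lipschitz on $[w_0,1]$ and increasing below $w_0$. Finally replace $m$ by $\sqrt w\,m$ and use $\theta_w(\sqrt w\,h)=U^{n\sqrt w}(h)$. This proves (5). ∎

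## IV. The sum over output sequences

This section proves the following statement.

**Proposition 3.** *Let $u\le0$ be Lipschitz and let $s>0$. For $0<q<\infty$, in probability,*

$$
\frac1{qN}\log\sum_\sigma e^{qM_\sigma(u,s)}\to\mathcal P_q(u,s).
$$

*If $u$ is also nondecreasing, then $N^{-1}\max_\sigma M_\sigma(u,s)\to\mathcal P_\infty(u,s)$.*

We start at positive temperature. Let $\psi\le0$ be Lipschitz and $0<\zeta_*<1$. With $dJ$ the uniform probability measure on $|J|^2=N$, put

$$
F_N=\frac1{\zeta_*N}\log\Big[2^{-p}\sum_\sigma\Big(\int dJ\,e^{\sum_\mu\psi(\sigma_\mu(GJ)_\mu)}\Big)^{\zeta_*}\Big].
$$

### A. Ruelle cascades

Let $0=\zeta_0<\zeta_1<\dots<\zeta_K<\zeta_{K+1}=1$. Let $v_a$, $a\in\mathbb N^K$, be the weights of the Ruelle cascade with parameters $\zeta_1,\dots,\zeta_K$. Write $a\wedge a'$ for the depth of the last common ancestor of two leaves.

Attach independent marks to all vertices, including the root, identically distributed at each depth. Let $Y^a$ be a fixed function of the marks on the path to $a$. Define $Y_K=Y$ and $Y_{l-1}=\zeta_l^{-1}\log\mathbb E_le^{\zeta_lY_l}$, where $\mathbb E_l$ averages the mark at depth $l$, and assume these are finite. Brackets denote the average with weights proportional to $v_ae^{Y^a}$. We use three known facts.

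**(R1)** Given the root mark, $\log\sum_av_ae^{Y^a}$ has mean $Y_0$. Its variance is bounded by a constant depending only on the $\zeta_l$.

**(R2)** Under $\mathbb E\langle\cdot\rangle$, the event $a^1\wedge a^2=l$ has probability $\zeta_{l+1}-\zeta_l$. Given this event, and for a bounded function $A$ of the marks on a path, the mean of $A^{a^1}A^{a^2}$ is

$$
\tilde{\mathbb E}\Big[\big(\tilde{\mathbb E}[A\mid\text{marks up to depth }l]\big)^2\Big].
$$

Here $\tilde{\mathbb E}$ has density $\prod_{j=1}^Ke^{\zeta_j(Y_j-Y_{j-1})}$.

**(R3)** Let $(R_{ij},T_{ij})$ be a jointly exchangeable pair of positive semidefinite arrays with unit diagonals. Suppose they satisfy the Ghirlanda–Guerra identities: given the entries with indices at most $m$, the pair $(R,T)_{1,m+1}$ has law

$$
\frac1m\,\mathrm{Law}(R_{12},T_{12})+\frac1m\sum_{j=2}^m\delta_{(R_{1j},T_{1j})}.
$$

Then the entries are nonnegative, and $R_{ij}$ and $T_{ij}$ are nondecreasing functions of $R_{ij}+T_{ij}$. The law of the arrays is determined by that of $(R_{12},T_{12})$. Arrays whose off-diagonal entries are functions of $a^i\wedge a^j$ in a cascade satisfy the identities.

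For (R1) and (R2) see [17, Ch. 2] and [18]; they are also collected in [9, Sec. 2.2]. For (R3) see [17, Sec. 2.4] and [19, Theorem 4].

From now on every partition contains $\zeta_*$, say $\zeta_k=\zeta_*$. A *path* is a step function $Q(\zeta)=Q_l$ on $[\zeta_l,\zeta_{l+1})$ with $0\le Q_0\le\dots\le Q_K\le1$.

Let $g^a$ be centred Gaussian with covariance $Q_{a\wedge a'}$. Let $\sigma^a$ be a uniform random sign attached independently to the ancestor of $a$ at depth $k$. Define

$$
V_\psi(Q)=\mathbb E\log\sum_av_a\,\mathbb E_z\exp\psi\big(\sigma^a(g^a+\sqrt{1-Q_K}\,z)\big).
$$

By (R1), this value is unchanged when the partition is refined. It has the monotonicity property

$$
\int_\zeta^1Q'\ge\int_\zeta^1Q\ \text{ for all }\zeta\quad\Longrightarrow\quad V_\psi(Q')\le V_\psi(Q).\tag{9}
$$

To see this, interpolate linearly from $Q$ to $Q'$ on a common partition. Gaussian integration by parts gives the derivative $-\frac12\int_0^1(Q'-Q)B$. On the $l$th interval, $B$ is the conditional mean in (R2), with $A$ the derivative in $g^a$ of the logarithm of the leaf factor. By Jensen's inequality $B$ is nonnegative and nondecreasing. Summation by parts proves (9).

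For $Q_K<1$, put $c_K=1-Q_K$ and $c_{l-1}=c_l+\zeta_l(Q_l-Q_{l-1})$. The spherical entropy is

$$
S(Q)=\frac12\Big[\log c_K+\sum_{l=1}^K\frac1{\zeta_l}\log\frac{c_{l-1}}{c_l}+\frac{Q_0}{c_0}\Big].
$$

We also need a potential that imposes a soft linear constraint:

$$
d(g)=\tfrac12\log(1+\epsilon^{-2})-\frac{g^2}{2\epsilon^2}.
$$

For $d$ the recursion in (R1) is Gaussian. Let $\hat\zeta(r)$ equal $0$ on $[0,Q_0)$, $\zeta_l$ on $[Q_{l-1},Q_l)$, and $1$ on $[Q_K,1]$. The result is

$$
-V_d(Q)=\frac12\int_0^1\frac{dr}{\epsilon^2+\int_r^1\hat\zeta}-\frac12\log(1+\epsilon^{-2}).\tag{10}
$$

### B. Cavity increments

We now let the number $p\le\gamma N$ of patterns vary, and add $p'\le N$ independent Gaussian patterns $\eta^\nu$ with potential $d$. For two configurations put $R=J\cdot J'/N$ and $T=(a\wedge a')/K$.

Let $H_j(J,a)$, $j\ge1$, be independent Gaussian fields built from marks on the tree. Their covariances run through $NR^bT^c$, with integers $b,c\ge0$ not both zero. Let $z_l^a$ be standard Gaussian vectors attached to the vertices at depth $l$. For $\lambda\in[1,3]^{\mathbb N}$ and $t\in[0,\infty)^{K+1}$ define

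$$
\begin{aligned}
\mathcal F_{p,p'}=\frac1N\log\sum_av_a\int dJ\exp\Big\{&\sum_{\mu\le p}\psi\Big(\frac{\sigma^a_\mu\,\xi^\mu\cdot J}{\sqrt N}\Big)+\sum_{\nu\le p'}d\Big(\frac{\eta^\nu\cdot J}{\sqrt N}\Big)\\
&+\sum_{l=0}^K\Big(t_l\,z_l^a\cdot J-\frac{Nt_l^2}2\Big)+N^{-1/16}\sum_j2^{-j}\lambda_jH_j\Big\}.
\end{aligned}
$$

The signs $\sigma_\mu^a$ are independent copies of $\sigma^a$. A bar denotes the expectation, and brackets now denote the Gibbs average over $(J,a)$. For $p'=0$, $t=0$ and no $H_j$, (R1) shows that $F_N$ is the conditional mean of $\mathcal F_{p,0}$ given the patterns.

Three estimates will be used.

1. The fields $H_j$ change $\bar{\mathcal F}$ by at most $CN^{-1/8}$, by Jensen's inequality.
2. One additional pattern changes $N\mathcal F$ by an amount with bounded second moment, uniformly in $\lambda$ and $t$. Indeed $\log\langle e^\psi\rangle$ lies between $\langle\psi\rangle$ and $\sup\psi$, and likewise for $d$.
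3. For bounded $t$ we have $\operatorname{Var}\mathcal F\le C/N$. This follows from (R1), the Efron–Stein inequality for the patterns, and the Gaussian Poincaré inequality for the fields at the root.

Let $\operatorname{pen}(\lambda)=\sum_j2^{-j}(\lambda_j-2)^2$.

**Lemma 4.** *Consider a sequence of these systems with $N\to\infty$ and $t$ bounded. Suppose that $\lambda$ maximizes $\bar{\mathcal F}_{p,p'}-\operatorname{pen}$ up to an error $O(1/N)$. Along a subsequence there is a nondecreasing $Q':[0,1)\to[0,1]$ such that*

$$
\mathbb E\big\langle R_{12}\,\mathbf 1(a^1\wedge a^2\ge l)\big\rangle\to\int_{\zeta_l}^1Q'.\tag{11}
$$

*Moreover, for fixed $n_1,n_2\ge0$ and any paths $Q^{(i)}\to Q'$ almost everywhere,*

$$
N\big(\bar{\mathcal F}_{p+n_1,p'+n_2}-\bar{\mathcal F}_{p,p'}\big)\to\lim_i\big[n_1V_\psi(Q^{(i)})+n_2V_d(Q^{(i)})\big].\tag{12}
$$

*Proof.* By estimate 1, $\operatorname{pen}(\lambda)\to0$, so each $\lambda_j$ tends to $2$. Fix $j$ and put

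$$
X=N^{-17/16}2^{-j}H_j,\qquad c=\partial_j\operatorname{pen}(\lambda),\qquad\delta=N^{-1/4}.
$$

Jensen's inequality gives

$$
\delta\langle|X-c|\rangle\le\frac{\log2}N+\max_\pm\big[\mathcal F(\lambda\pm\delta e_j)-\mathcal F(\lambda)\mp\delta c\big].
$$

By near-maximality, both expressions in the maximum have mean at most $\delta^2+C/N$. Estimate 3 then yields $\mathbb E\langle|X-c|\rangle\le CN^{-1/4}$. Thus $H_j/N^{15/16}$ concentrates, with error $O(N^{-1/8})$.

For a bounded function $A$ of the overlaps of $m$ replicas, integration by parts gives

$$
N^{-15/16}\,\mathbb E\langle A\,H_j(J^1,a^1)\rangle=2^{-j}\lambda_j\,\mathbb E\Big\langle A\Big(\sum_{i\le m}C_{1i}-mC_{1,m+1}\Big)\Big\rangle.
$$

Here $C_{1i}$ is the monomial in $(R_{1i},T_{1i})$ belonging to $H_j$, and $C_{11}=1$. Compare this identity with its case $A=1$, $m=1$. It follows that every subsequential limit of the arrays $(R,T)$ satisfies the Ghirlanda–Guerra identities.

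Let $Q'$ be the quantile function of the limit of $R_{12}$. By (R3), $R_{12}$ and $T_{12}$ are coupled monotonically, and (R2) gives the law of $T_{12}$. This proves (11).

Refine the partition of $Q^{(i)}$ so that it contains the $\zeta_l$. Its cascade then defines arrays $(R,T)$, with $R$ given by $Q^{(i)}$ and $T$ by the level in the original partition. By the uniqueness in (R3), these arrays converge to the same limit.

The left side of (12) is $\mathbb E\log\Xi$, where $\Xi$ is the Gibbs average of the weight of the new patterns. We have $\Xi\le C$ and $\mathbb E\log^2\Xi\le C$. So $\mathbb E\log\Xi$ is approximated, uniformly in $N$, by expectations of polynomials in $\Xi$. Each moment of $\Xi$ is the expectation of a bounded continuous function of finitely many $R_{ij}$ and of the indicators of $a^i\wedge a^j\ge k$.

The same polynomials and functions apply to the cascades of the $Q^{(i)}$. For these, (R1) splits the contribution of independent patterns into a sum. This proves (12). ∎

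### C. The upper bound

We show that for every path with $Q_K<1$,

$$
\limsup_N\mathbb EF_N\le\gamma V_\psi(Q)+S(Q).\tag{13}
$$

Use the cascade of $Q$, take $p'=0$, and put

$$
\Omega_p(\lambda,t)=\bar{\mathcal F}_{p,0}-\operatorname{pen}(\lambda)+\frac12\sum_{l=0}^Kt_l^2\int_{\zeta_l}^1Q.
$$

Let $\Omega_p^*$ be its maximum over $\lambda$ and over $t_l\ge N^{-1/4}$.

Since $\psi\le0$, we have $\Omega_p\le\Omega_0$. Bound $z_l^a\cdot J$ by $\sqrt N|z_l^a|$ and apply (R1) with Gaussian concentration of the norm. This gives

$$
\Omega_0\le\sum_l\Big[t_l-\frac{t_l^2}2\int_{\zeta_l}^1(1-Q)\Big]+o(1).
$$

Also $\Omega_p^*\ge-C$. So maximizers exist, and their $t$ is uniformly bounded.

Let $(\lambda,t)$ maximize $\Omega_{p+1}$. Then

$$
\Omega^*_{p+1}-\Omega_p^*\le\bar{\mathcal F}_{p+1,0}(\lambda,t)-\bar{\mathcal F}_{p,0}(\lambda,t).
$$

By estimate 2, the same point maximizes $\Omega_p$ up to $O(1/N)$. Convexity of the logarithm of a partition function gives $\partial_{t_l}^2\Omega_p\ge-1$. Increasing $t_l$ by $N^{-1/2}$ therefore shows that

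$$
CN^{-1/2}\ge\partial_{t_l}\Omega_p=t_l\Big[\int_{\zeta_l}^1Q-\mathbb E\big\langle R_{12}\,\mathbf 1(a^1\wedge a^2\ge l)\big\rangle\Big].
$$

Apply Lemma 4 along any sequence $p=p_N$. Since $t_l\ge N^{-1/4}$, we obtain $\int_{\zeta_l}^1Q'\ge\int_{\zeta_l}^1Q$ for every $l$. As functions of the lower limit, the left side is concave and the right side is linear between the $\zeta_l$. So the inequality holds for every lower limit.

Choose $Q^{(i)}\ge Q'$. Then (9) and (12) give

$$
\limsup_N\ \max_{p<\gamma N}N(\Omega_{p+1}^*-\Omega_p^*)\le V_\psi(Q).
$$

Summing over $p$ yields $\mathbb EF_N\le\Omega_0^*+\gamma V_\psi(Q)+o(1)$.

It remains to bound $\Omega_0^*$. The spherical average of $e^{y\cdot J}$ increases with the radius. Comparison with a Gaussian vector of covariance $I/b$, restricted to $|J|^2\ge N$, gives

$$
\log\int dJ\,e^{y\cdot J}\le\frac{|y|^2}{2b}+\frac N2(b-1-\log b)+o(N),
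$$

uniformly in $y$ and in $b$ from a compact subset of $(0,\infty)$. Take $b=b_K$, where $b_0=1/c_0$ and $b_l=b_{l-1}+\zeta_lt_l^2$. The recursion (R1) then gives

$$
2\Omega_0\le b_K-1-\log b_K+\sum_{l=1}^K\frac1{\zeta_l}\log\frac{b_l}{b_{l-1}}+\frac{t_0^2}{b_0}-\sum_{l=0}^Kt_l^2\Big(1-\int_{\zeta_l}^1Q\Big)+o(1).
$$

After subtracting $2S(Q)$, the logarithms combine to

$$
\sum_{l=1}^K\big(\zeta_l^{-1}-\zeta_{l+1}^{-1}\big)\log(b_lc_l).
$$

Bound $\log(b_lc_l)$ by $b_lc_l-1$ and sum by parts, using

$$
b_lc_l-b_{l-1}c_{l-1}=\zeta_l\big[t_l^2c_l-b_{l-1}(Q_l-Q_{l-1})\big].
$$

The result is

$$
2\Omega_0-2S(Q)\le\sum_{l=0}^Kt_l^2\Big(c_l+\zeta_lQ_l+\int_{\zeta_l}^1Q-1\Big)+o(1).
$$

Every bracket vanishes, by downward induction from $l=K$. This proves (13).

### D. The lower bound

We show that for every $\epsilon>0$,

$$
\liminf_N\mathbb EF_N\ge I:=\inf_Q\big[\gamma V_\psi(Q)-V_d(Q)\big].\tag{14}
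$$

Take $K=1$, $\zeta_1=\zeta_*$ and $t=0$. Let $\mathcal F^*_{p,p'}=\max_\lambda(\bar{\mathcal F}_{p,p'}-\operatorname{pen})$. We start from a system containing only soft linear constraints and replace them by patterns.

For $p=0$ and without the $H_j$, the partition function $Z$ has mean one. Its second moment is

$$
\mathbb EZ^2=\iint dJ\,dJ'\Big(1-\frac{R^2}{(1+\epsilon^2)^2}\Big)^{-p'/2}\le C_\epsilon\sqrt N.
$$

The bound holds because $p'\le N$ and the density of $R$ is at most $C\sqrt N(1-R^2)^{(N-3)/2}$. The Paley–Zygmund inequality gives $\Pr(Z\ge\frac12)\ge cN^{-1/2}$. Estimate 3 and Chebyshev's inequality then force $\mathcal F^*_{0,p'}\ge-o(1)$.

Fix an integer $n_2$ and put $n_1=\lfloor\gamma n_2\rfloor$. Let $\lambda$ attain $\mathcal F^*_{p,p'+n_2}$. Evaluating at this $\lambda$,

$$
\mathcal F^*_{p+n_1,p'}-\mathcal F^*_{p,p'+n_2}\ge\big(\bar{\mathcal F}_{p+n_1,p'}-\bar{\mathcal F}_{p,p'}\big)-\big(\bar{\mathcal F}_{p,p'+n_2}-\bar{\mathcal F}_{p,p'}\big).
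$$

By estimate 2, Lemma 4 applies to the system $(p,p')$. It evaluates both differences with the same $Q'$. Since $V_\psi\le0$, the right side is at least $(n_2I-o(1))/N$. The error is uniform in $p$ and $p'$, because the lemma applies along every sequence.

Start from $(0,n_2\lfloor N/n_2\rfloor)$ and make $\lfloor N/n_2\rfloor$ such steps. We arrive at $p'=0$, with $p$ within $N/n_2+O(1)$ of $\gamma N$. Estimates 1 and 2 give $\liminf_N\mathbb EF_N\ge I-C/n_2$. Letting $n_2\to\infty$ proves (14).

### E. The zero-temperature limit

Take $\beta>q$, $\psi(g)=\beta u(\sqrt s\,g)$ and $\zeta_*=q/\beta$. The function $J\mapsto\sum_\mu u(\sqrt s\,\sigma_\mu(GJ)_\mu)$ is $C\sqrt N$-Lipschitz. A spherical cap of radius $\sqrt N/\beta$ has measure at least $(c/\beta)^N$. Hence

$$
\frac{F_N}\beta+\frac pN\,\frac{\log2}q=\frac1{qN}\log\sum_\sigma e^{qM_\sigma(u,s)}+O\Big(\frac{\log\beta}\beta\Big).\tag{15}
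$$

By estimate 3, $F_N$ concentrates around its mean.

For the upper bound, take any trial. For large $\beta$ put

$$
\zeta_l=\frac{x_l}\beta,\qquad Q_l=\Big(1-\frac\chi{\beta s}\Big)\frac{r_l}s.
$$

Since $u$ is Lipschitz, Laplace's method gives

$$
\beta^{-1}\log\mathbb E\exp\big[\beta u\big(y+\sqrt{\chi/\beta}\,z\big)\big]\to u_\chi(y)
$$

uniformly in $y$. By (R1), $V_\psi(Q)/\beta$ tends to $\mathbb EX_0(\sqrt{r_0}z)-q^{-1}\log2$. Also $\beta sc_l\to\chi+\int_{r_l}^sx$, so $S(Q)/\beta$ tends to the integral term in (3). Thus (13) and (15) give the upper bound in Proposition 3.

For the lower bound, choose $\epsilon=1/\beta$. To any path $Q$ associate the trial with $K+1$ levels

$$
r_l=sQ_l,\qquad r_{K+1}=s,\qquad x_l=\beta\zeta_l,\qquad\chi=s/\beta.
$$

By (10), $-V_d(Q)/\beta$ equals the integral term in (3) minus $(2\beta)^{-1}\log(1+\beta^2)$. By (R1), $V_\psi(Q)/\beta+q^{-1}\log2$ is the value of the recursion (2) started from $u$ instead of $u_\chi$. Since $0\le u_\chi-u\le C\chi$, we obtain

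$$
\frac I\beta+\frac{\gamma\log2}q\ge\mathcal P_q(u,s)-O\Big(\frac{\log\beta}\beta\Big).
$$

Equations (14) and (15), with $\beta\to\infty$, give the lower bound.

For $q=\infty$, apply the case $q=1$ to $\tilde u(h)=u(|h|)$. For nondecreasing $u$ we have $M_\sigma(\tilde u,s)=\max_{\sigma'}M_{\sigma'}(u,s)$ and $\tilde u_\chi(y)=u_\chi(|y|)$. The sum over outputs only adds $\gamma\log2$ to both sides. A level with $x_l=1$ and zero increment can be inserted into any trial that lacks one. This completes the proof of Proposition 3. ∎

## V. The multifractal spectrum

### A. Proof of the theorem

We have $e(w,s)\le-\frac12\log(1+s)$, with equality at $w=1/(1+s)$.

*Lower bound.* Fix $s>0$ and choose this $w$ in (5). The functional (3) is monotone in $u$, and $U^{n\sqrt w}\ge U$. Lemma 2 and Proposition 3 therefore give, in probability,

$$
\liminf_N\frac1N\log\|P_n\|_q\ge\mathcal P_q(U,s)-\tfrac12\log(1+s).
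$$

Lemma 1 transfers this bound to $\|P\|_q$. Now take the supremum over $s$.

*Upper bound.* Choose $L>\gamma(1+1/q)\log2+1$. Since $M_\sigma\le0$ and $\|P\|_q\ge2^{-p}$, the pairs with $e(w,s)<-L$ in (5) make a negligible contribution. The remaining pairs satisfy $w\ge w_1>0$ and $s\le s_1$, with $w_1$ and $s_1$ independent of $n$. For these pairs $U^{n\sqrt w}\le U^{n\sqrt{w_1}}$.

The quantity $M_\sigma/N$ is Lipschitz in $\sqrt s$, uniformly in $\sigma$. So Proposition 3 can be applied on a finite grid of values of $s$. Using $P\le P_n$ and renaming $n\sqrt{w_1}$ as $n$, we obtain for every $n$

$$
\limsup_N\frac1N\log\|P\|_q\le\max_{0\le s\le s_1}\Psi_n(s),\qquad
\Psi_n(s)=\mathcal P_q(U^n,s)-\tfrac12\log(1+s).
$$

The same Lipschitz bound makes $\Psi_n$ continuous on $[0,s_1]$, with $\Psi_n(0)=\gamma U^n(0)+\gamma q^{-1}\log2$.

For a decreasing sequence of continuous functions on a compact set, the maxima converge to the supremum of the pointwise limit. Applied to the maximization over $h$, which the quadratic term confines to a compact set, this gives $(U^n)_\chi\downarrow U_\chi$. Monotone convergence in (2) and an exchange of infima give $\mathcal P_q(U^n,s)\downarrow\mathcal P_q(U,s)$ for $s>0$. Also $\Psi_n(0)\to-\infty$. A second application of the same fact shows that $\lim_n\max_s\Psi_n(s)\le\phi_q$.

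This proves convergence in probability. Since $N^{-1}\log\|P\|_q$ is bounded, convergence in $L^1$ follows. ∎

The function $\tau$ is concave, so it is differentiable at all but countably many $q>0$. At such a point, Chernoff's bound shows that the measure proportional to $P(\sigma)^q$ concentrates on cells with $|\alpha(\sigma)-\tau'(q)|\le\delta$. For each $\delta>0$, with probability tending to one, the number of these cells is $2^{N(f+O(\delta))}$, where

$$
f=q\tau'(q)-\tau(q).
$$

The Legendre transform used in [5] therefore counts cells correctly at these points once $\tau$ is taken from (4).

### B. Replica symmetry

The function $\log\Phi(\omega)+\omega^2/2$ is convex. Legendre duality then shows that $U_\chi=\log\Phi$ at $\chi=1$. The simplest trial, with $K=1$, $r_0=0$, $x_1=q$ and $\chi=1$, gives

$$
q\phi_q\le\sup_{s>0}\Sigma_q(s),\qquad
\Sigma_q(s)=\tfrac12\log(1+qs)-\tfrac q2\log(1+s)+\gamma\log\big[2\,\mathbb E\,\Phi(\sqrt s\,z)^q\big].\tag{16}
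$$

With $s=Q_1/(1-Q_1)$, where $Q_1$ is the overlap within a cell, $\Sigma_q$ is exactly the RS expression of [5]. For $q>1$ their prediction is equality in (16). It is thus always a bound, and (4) is its completion by replica symmetry breaking.

### C. Failure of replica symmetry inside the locally stable region

The critical replicon eigenvalue found in [5] has the sign of $\gamma-(q-1)^2Q_1^2$. It is positive throughout $1<q\le\sqrt\gamma$, and the RS spectrum of the spherical perceptron was taken there to be valid up to the zero of this eigenvalue. For large load this is not the case.

**Corollary.** *There is an absolute constant $C$ such that, for all sufficiently large $\gamma$, the inequality in (16) is strict whenever*

$$
C(\log\gamma)^{3/2}\le q\le\sqrt\gamma.
$$

*Proof.* Put $q_0=\log\gamma\ge2$ and $\cos\vartheta=s/(1+s)$. Then $1/(1+s)\le\vartheta^2$, and

$$
2\,\mathbb E\,\Phi(\sqrt s\,z)^{q_0}\le2\,\mathbb E\,\Phi(\sqrt s\,z)^2=1-\vartheta/\pi.
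$$

Consequently

$$
\Sigma_{q_0}(s)\le\tfrac12\log q_0+(q_0-1)\log\vartheta-\frac{\gamma\vartheta}\pi
\le\tfrac12\log q_0+(q_0-1)\log\frac{\pi(q_0-1)}{e\gamma}.
$$

The norm $\|P\|_q$ is nonincreasing in $q$. So for $q\ge q_0$, (16) gives

$$
\phi_q\le\phi_{q_0}\le-\log\gamma+\log\log\gamma+O(1).\tag{17}
$$

Next take $a=2\sqrt{\log\gamma}$ and $\sqrt s=a\gamma/q$. Keeping only $z\ge q/\gamma$ in the expectation gives

$$
2\,\mathbb E\,\Phi(\sqrt s\,z)^q\ge(1-q/\gamma)(1-\gamma^{-2})^q.
$$

For $1\le q\le\sqrt\gamma$ it follows that

$$
\frac{\Sigma_q(s)}q\ge-\log\gamma+\log q-\tfrac12\log\log\gamma-O(1).
$$

This exceeds (17) as soon as $q\ge C(\log\gamma)^{3/2}$. ∎

## VI. Summary

We have determined the quenched mass exponent of the spherical perceptron with Gaussian patterns for every load and every $q>0$, together with the exponential size of its largest cell. The answer is the variational formula (4). It contains the replica symmetric expression of Weigt and Engel as its simplest trial and remains valid when replica symmetry is broken.

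Two steps lead to this formula. All cell volumes are represented at once by a TAP maximization. The sum over outputs then becomes one level of a Ruelle cascade, with its parameter fixed by $q$.

At large load, local stability does not locate the end of the replica symmetric phase. The replica symmetric value is already wrong at $q$ of order $(\log\gamma)^{3/2}$, while the instability lies beyond $\sqrt\gamma$.

We have not identified the optimal trial or the exact transition point. At a kink of $\tau$, if one occurs, the theorem gives only the concave envelope of the spectrum. Negative $q$, binary inputs, Ising couplings and the percolation of cells are not treated here.
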